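\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\define}{\stackrel{\Delta}{=}}
\newcommand{\E}{{\rm E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Xn}{X_{\bar{C}}}

\begin{document}
\title{Optimal Inter-tier Interference Nulling at Every Rate Threshold in Downlink Multi-Antenna HetNets with Offloading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a heterogeneous network (HetNet) with offloading, a macro base station with $N_1$ antennas can spend up to $U$ degrees of freedom on nulling its interference to users offloaded to pico base stations with $N_2$ antennas. Wu, Cui and Clerckx showed that the $U$ which maximizes the rate coverage probability tends to $N_1-N_2-1$ or $N_1-N_2$ as the rate threshold $\tau$ tends to zero. They used the mean load approximation, in a model where the numbers of users are independent of the received powers. In this paper, we first solve the optimization in that model for every $\tau$, with or without the mean load approximation. The objective is unimodal and is maximized at $(N_1-M(\tau))^+$, where $M(\tau)$ is given by a threshold rule that does not involve $N_1$. Then, we show that a single critical bias factor decides between the two limiting values, and we determine the growth of $M(\tau)$ with $N_2$. Finally, we remove the independence assumptions. The two-value result remains true in the exact Poisson network. Unimodality does not: for all $N_1\ge3$ and $N_2\ge1$, there is a network whose only optimal parameters are $0$ and $N_1-1$.
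\end{abstract}

\begin{IEEEkeywords}
Heterogeneous networks, offloading, interference nulling, rate coverage probability, unimodality, stochastic geometry.
\end{IEEEkeywords}

\section{Introduction}
Heterogeneous networks (HetNets) balance their load by biasing users away from macro base stations (BSs) and towards pico-BSs \cite{jo12,singh13may}. A user offloaded in this way receives more average power from its nearest macro-BS than from its serving BS. One remedy is to silence the macro tier on part of the resource \cite{singh13}. With multiple antennas, a macro-BS can instead perform interference nulling (IN). Each null protects one offloaded user and takes one degree of freedom (DoF) away from the user of the macro-BS. The design question is how many DoF to spend.

Wu, Cui and Clerckx \cite{wu14,wu15} studied this question in a two-tier Poisson HetNet with $N_1$ antennas per macro-BS and $N_2$ antennas per pico-BS. They treated the cell loads and the number of candidates for nulling as independent of the received powers. We call this the \emph{decoupled model}. Under the additional mean load approximation (MLA), they proved that the optimal cap $U^*(\tau)$ on the number of nulls tends to $N_1-N_2-1$ or $N_1-N_2$ as the rate threshold $\tau$ tends to zero \cite[Theorem 3]{wu14}. The choice between the two values was left to a comparison of two coefficients. For general $\tau$ they gave numerical examples, in which $U^*(\tau)$ increases with the bias factor. Cui \emph{et al.} \cite{cui16} later optimized a user-centric IN scheme, again under approximations, in the limits of low and high signal-to-interference ratio (SIR) threshold, and found that nulling does not help in the latter. To our knowledge, neither general thresholds nor the network without approximations has been treated analytically. The cost of a null is the coverage gain of one antenna. In single-tier Poisson networks this gain decreases with the number of antennas, at a geometric rate \cite{li14,yu18}, whereas in ad hoc networks it need not be monotone \cite{yu18}.

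In this paper, we first solve the problem of \cite{wu14} for every $\tau$, for arbitrary load distributions, and for unequal path loss exponents (Theorem \ref{thm:all}). The proof has two ingredients. The gain and the penalty of one more null share a common factor, and the interference-to-signal ratio of a macro-user has a decreasing density. Next, we show that the limit as $\tau\to0$ switches from $N_1-N_2-1$ to $N_1-N_2$ at a single critical bias factor (Theorem \ref{thm:bias}), although $U^*(\tau)$ is not monotone in the bias factor in general. We then determine the optimum for large arrays (Theorem \ref{thm:large}). For equal path loss exponents under MLA, this shows that the two-value result generally requires $\tau$ to be exponentially small in $N_2$, and gives the exact exponent.

Finally, we turn to the \emph{exact model}, in which the loads and the scheduled users are those produced by the point processes. We prove that the two-value result holds there too, and that nulling is harmful for large $\tau$ (Theorem \ref{thm:exact}). It is natural to expect that unimodality at every $\tau$ also carries over. We disprove this (Theorem \ref{thm:counter}).

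\section{System Model}
\subsection{Downlink Two-Tier Network}
We use the network of \cite{wu14}. Macro-BSs (tier $1$), pico-BSs (tier $2$) and single-antenna users form independent homogeneous Poisson point processes (PPPs) $\Phi_1,\Phi_2,\Phi_u$ in the plane, with densities $\lambda_1,\lambda_2,\lambda_u$. A BS of tier $j$ has $N_j$ antennas, power $P_j$ and path loss exponent $\alpha_j>2$. Fading is Rayleigh, all BSs transmit, and noise is neglected. The typical user $u_0$ is added at the origin.

Let $\delta_j\define2/\alpha_j$ and $a_j\define\pi\lambda_jP_j^{\delta_j}$. The average powers $P_j|x|^{-\alpha_j}$, $x\in\Phi_j$, form a PPP on $(0,\infty)$ with intensity $a_j\delta_js^{-\delta_j-1}$. Let $S_j$ be its largest point, and let $\rho\define S_1/S_2$. We write $\E[Y;\mathcal E]$ for $\E[Y\mathbf 1_{\mathcal E}]$, $x^+$ for $\max(x,0)$, and $D(x,r)$ for the open disc with center $x$ and radius $r$.

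\subsection{User Association}
Each user joins the BS with the largest average power, after the pico powers have been multiplied by a bias factor $B>1$. Thus $u_0$ is a \emph{macro-user} on $\cU_1\define\{\rho\ge B\}$, an \emph{offloaded user} on $\cU_O\define\{1\le\rho<B\}$, and an unoffloaded pico-user otherwise. Let $\cA_1\define\Pr(\cU_1)$, $\cA_O\define\Pr(\cU_O)$ and $\cA_2\define1-\cA_1$. Each BS with users schedules one of them, uniformly and independently, except that the serving BS of $u_0$ schedules $u_0$.

\subsection{Performance Metric}
Let $L$ be the number of users of the BS serving $u_0$, and let $W$ be the bandwidth. The \emph{rate coverage probability} is $\Pr\left(\frac WL\log_2(1+{\rm SIR})>\tau\right)=\Pr({\rm SIR}>\beta(L))$, where
\begin{align}
\beta(l)\define e^{\sigma l}-1,\qquad \sigma\define\tau\ln 2/W .
\end{align}

\section{Inter-tier Interference Nulling}
\subsection{IN Scheme}
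The \emph{active offloaded users} of a macro-BS are the scheduled offloaded users whose nearest macro-BS it is. Fix $U\in\{0,\ldots,N_1-1\}$. A macro-BS with $K$ active offloaded users selects $\min(U,K)$ of them uniformly and nulls them by zero-forcing. Pico-BSs use maximal ratio transmission. Given all locations, schedules and selections, the channel gains at $u_0$ are independent \cite{wu14}. The desired gain is ${\rm Gamma}(N_1-\min(U,K),1)$ for a macro-user and ${\rm Gamma}(N_2,1)$ for a pico-user. Each interferer that does not null $u_0$ has a unit exponential gain.

Accordingly, give each BS an independent unit exponential mark, and let $h_j$ be the mark of $S_j$. Let $I$ be the sum over all BSs of mark times average power, and let $J\define I-h_1S_1-h_2S_2$. The interference-to-signal ratios of a macro-user, a nulled offloaded user and any other pico-user are, respectively,
\begin{align}
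X_1\define\frac{J+h_2S_2}{S_1},\qquad X_C\define\frac J{S_2},\qquad \Xn\define X_C+h_1\rho .
\end{align}
These variables do not depend on $B$. Let $\xi_m$ denote an independent ${\rm Gamma}(m,1)$ variable, and put $p_n(y)\define e^{-y}y^n/n!$ and $Q_m(y)\define\Pr(\xi_m>y)=\sum_{n<m}p_n(y)$. At SIR threshold $b$, a null raises the conditional coverage probability of an offloaded user by
\begin{align}
g(b)\define Q_{N_2}(bX_C)-Q_{N_2}(b\Xn)>0 .
\end{align}

\subsection{Exact Model and Decoupled Model}
In the \emph{exact model}, $L$ is the true load. Likewise, $K$ is the true number of active offloaded users of the macro-BS nearest to $u_0$, including $u_0$ if it is offloaded. The rate coverage probability is
\begin{align}\label{eq:Rex}
\cR^{\ex}(U,\tau)={}&\E\left[Q_{N_1-\min(U,K)}(\beta(L)X_1);\cU_1\right]+\E\left[Q_{N_2}(\beta(L)\Xn);\rho<B\right]\notag\\
&+\E\left[\min(1,U/K)\,g(\beta(L));\cU_O\right].
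\end{align}
In the \emph{decoupled model}, it is
\begin{align}\label{eq:R}
\cR(U,\tau)={}&\E\left[Q_{N_1-\min(U,K)}(\beta(L_1)X_1);\cU_1\right]+\E\left[Q_{N_2}(\beta(L_2)\Xn);\rho<B\right]\notag\\
&+\E[\min(1,U/\hat K)]\;\E\left[g(\beta(L_2));\cU_O\right].
\end{align}
Here $L_1\ge1$, $L_2\ge1$ and $K$ are independent of each other and of the powers and marks. The variable $K$ has unbounded support and finite mean $\mu$, and
\begin{align}\label{eq:sizebias}
\Pr(\hat K=n)=n\Pr(K=n)/\mu .
\end{align}
The two negative binomial laws in \cite[Lemmas 1 and 3]{wu14} satisfy (\ref{eq:sizebias}) with $\mu=\lambda_2\cA_O/(\lambda_1\cA_2)$, as one sees by dividing one by the other. We keep this value of $\mu$. With $\ell_j\define\lambda_u\cA_j/\lambda_j$, two load laws are used in \cite{wu14}:
\begin{enumerate}
\item \emph{Random loads}: $L_j-1$ is Poisson with random mean $\ell_j\xi_{4.5}/3.5$. Then (\ref{eq:R}) is the expression in \cite[Theorem 2]{wu14}.
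\item \emph{MLA}: $L_j=\bar L_j\define1+1.28\ell_j$. Then (\ref{eq:R}) is the expression in \cite[Corollary 1]{wu14}, which is the objective of \cite[Theorem 3]{wu14}.
\end{enumerate}

\section{Rate Coverage Probability Analysis}
In this section, we study the terms by which (\ref{eq:Rex}) and (\ref{eq:R}) change with $U$.

\subsection{Coverage Gain of One DoF}
When the DoF serving a macro-user increase from $n$ to $n+1$, its conditional coverage probability increases by $p_n(bX_1)$.

\begin{lemma}\label{lem:density}
On $\cU_1$, the variable $X_1$ has density $x^{\delta_1-1}w(x)$, where
\begin{align}
w(x)\define a_1\delta_1\E\left[I^{-\delta_1};\,I\ge x\max(S_1,BS_2)\right]
\end{align}
is positive, bounded and nonincreasing. Hence, for all $b>0$ and $n\ge0$,
\begin{align}
\E[p_n(bX_1);\cU_1]&=b^{-\delta_1}\frac{\Gamma(n+\delta_1)}{n!}\,\E\left[w(\xi_{n+\delta_1}/b)\right],\label{eq:pn}\\
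\E[p_{n+1}(bX_1);\cU_1]&\le\frac{n+\delta_1}{n+1}\,\E[p_n(bX_1);\cU_1].\label{eq:ratio}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:density}.
\end{IEEEproof}

Since $\delta_1<1$, Lemma \ref{lem:density} extends the diminishing gain of \cite{li14} to biased networks with unequal path loss exponents.

\subsection{Small and Large Thresholds}
The next two lemmas adapt the moment method of \cite{haenggi14}, also used in \cite{wu14}, and the Palm method of \cite{ganti16}. The first allows arbitrary dependence, as the exact model requires.

\begin{lemma}\label{lem:small}
The variables $X_1\mathbf 1_{\cU_1}$ and $\Xn\mathbf 1_{\cU_O}$ have moments of all orders. Let $L\ge1$ have moments of all orders and let $0\le Z\le1$. Both may depend on the network, but not on $\tau$. Then, for $n\ge1$, as $\tau\to0$,
\begin{align}
\sigma^{-n}\E[Zp_n(\beta(L)X_1);\cU_1]&\to\E[Z(LX_1)^n;\cU_1]/n!\,,\\
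\sigma^{-N_2}\E[Zg(\beta(L));\cU_O]&\to\E[ZL^{N_2}(\Xn^{N_2}-X_C^{N_2});\cU_O]/N_2!\,.
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:small}.
\end{IEEEproof}

\begin{lemma}\label{lem:high}
Let $c_G\define a_1a_2\delta_2(1-B^{-\delta_1})\E[I^{-\delta_1-\delta_2}]\int_0^\infty u^{\delta_1+\delta_2-1}Q_{N_2}(u)\dd u$. Then $0<c_G<\infty$ and
\begin{align}
\E[g(b);\cU_O]\le\E[Q_{N_2}(bX_C);\cU_O]\le c_Gb^{-\delta_1-\delta_2},\qquad b>0 .
\end{align}
The ratio of the first term to the last tends to $1$ as $b\to\infty$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:high}.
\end{IEEEproof}

\section{Rate Coverage Probability Optimization in the Decoupled Model}
In this section, $U^*(\tau)$ is the smallest maximizer of $\cR(U,\tau)$ over $\{0,\ldots,N_1-1\}$. We first determine it for general $\tau$, and then evaluate it in several regimes.

\subsection{Rate Coverage Probability Change}
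As in \cite{wu14}, we split $\Delta\cR(U,\tau)\define\cR(U,\tau)-\cR(U-1,\tau)$ into a gain and a penalty. Define
\begin{align}
G(\tau)\define\mu^{-1}\E[g(\beta(L_2));\cU_O],\qquad T_n(\tau)\define\E[p_n(\beta(L_1)X_1);\cU_1].
\end{align}

\begin{proposition}\label{prop:factor}
For $1\le U\le N_1-1$, we have $\Delta\cR(U,\tau)=\Pr(K\ge U)\left(G(\tau)-T_{N_1-U}(\tau)\right)$.
\end{proposition}
\begin{IEEEproof}
For every integer $k$, with $k\ge0$ in the first line and $k\ge1$ in the second,
\begin{align}\label{eq:increments}
\begin{split}
Q_{N_1-\min(U-1,k)}-Q_{N_1-\min(U,k)}&=\mathbf 1\{k\ge U\}\,p_{N_1-U},\\
\min(1,U/k)-\min(1,(U-1)/k)&=\mathbf 1\{k\ge U\}/k .
\end{split}
\end{align}
By (\ref{eq:sizebias}), $\E[\mathbf 1\{\hat K\ge U\}/\hat K]=\Pr(K\ge U)/\mu$. Substituting in (\ref{eq:R}) gives the result.
\end{IEEEproof}

\subsection{Optimization for General $\tau$}
\begin{theorem}\label{thm:all}
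Consider the decoupled model with any load laws and any $\tau>0$. The sequence $T_n(\tau)$ decreases strictly to $0$, so that
\begin{align}
M(\tau)\define\min\{n\ge1:\ T_n(\tau)<G(\tau)\}
\end{align}
is finite. The function $U\mapsto\cR(U,\tau)$ is unimodal, and
\begin{align}\label{eq:main}
U^*(\tau)=\left(N_1-M(\tau)\right)^+ .
\end{align}
The maximizer is unique unless $2\le M(\tau)\le N_1$ and $T_{M(\tau)-1}(\tau)=G(\tau)$. In that case, the only other maximizer is $U^*(\tau)+1$.
\end{theorem}
\begin{IEEEproof}
Averaging (\ref{eq:ratio}) over $b=\beta(L_1)$ gives $0<T_{n+1}<T_n$. Since $\sum_nT_n=\cA_1$, we have $T_n\to0$. Also $G>0$. By Proposition \ref{prop:factor}, $\Delta\cR(U,\tau)$ is positive for $U\le N_1-M$ and negative for $U\ge N_1-M+2$. For $U=N_1-M+1$, it is at most $0$, with equality only when $T_{M-1}=G$.
\end{IEEEproof}

Theorem \ref{thm:all} says that each macro-BS should reserve $M(\tau)$ DoF for its own user and offer the rest for nulling. The reserve does not depend on $N_1$, and it depends on the law of $K$ only through $\mu$. Moreover, nothing is gained by nulling some other number $u(K)\le\min(K,N_1-1)$ of uniformly chosen users. By (\ref{eq:sizebias}), such a rule adds $\E\big[\sum_{i=1}^{u(K)}(G-T_{N_1-i})\big]$ to $\cR(0,\tau)$, and each sum is largest at $u(K)=\min(U^*(\tau),K)$.

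\subsection{Optimization When $\tau\to0$ or $\tau\to\infty$}
For small $\tau$, the optimum is decided by
\begin{align}\label{eq:Xi}
\Xi(B)\define\frac{\lambda_1\cA_2}{\lambda_2}\cdot\frac{\E[L_2^{N_2}]}{\E[L_1^{N_2}]}\cdot\frac{\E[\Xn^{N_2}-X_C^{N_2}\,|\,\cU_O]}{\E[X_1^{N_2};\cU_1]} .
\end{align}

\begin{theorem}\label{thm:bias}
With random loads or with MLA, $\Xi$ is strictly increasing on $(1,\infty)$ and tends to infinity. Let $B_c\define\inf\{B>1:\Xi(B)>1\}\in[1,\infty)$, which does not depend on $N_1$. For each $B>1$ and all sufficiently small $\tau$, we have $M(\tau)\in\{N_2,N_2+1\}$ and
\begin{align}
U^*(\tau)=\begin{cases}(N_1-N_2-1)^+,&B<B_c,\\ (N_1-N_2)^+,&B>B_c.\end{cases}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:bias}.
\end{IEEEproof}

As an illustration, take the example of \cite{wu14} with MLA, $\alpha_1=\alpha_2=3$, $P_1=10P_2$, $\lambda_2=15\lambda_1$, $\lambda_u=100\lambda_1$, $N_1=5$ and $N_2=2$. Evaluating (\ref{eq:Xi}) gives $\Xi\approx0.15$ at $B=2.5$ dB and $\Xi\approx1.2$ at $B=4.6$ dB. This agrees with the optima $2$ and $3$ reported there.

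\begin{corollary}\label{cor:high}
For all sufficiently large $\tau$: i) with random loads, $U^*(\tau)=0$; ii) with MLA, $U^*(\tau)=N_1-1$ if $\delta_1\bar L_1>(\delta_1+\delta_2)\bar L_2$, and $U^*(\tau)=0$ if $\delta_1\bar L_1<(\delta_1+\delta_2)\bar L_2$.
\end{corollary}
\begin{IEEEproof}
By (\ref{eq:pn}), $b^{\delta_1}\E[p_n(bX_1);\cU_1]$ has a finite positive limit as $b\to\infty$. With random loads, $\Pr(L_1=1)>0$, so $T_n$ is at least of order $e^{-\sigma\delta_1}$, while $G=O(e^{-\sigma(\delta_1+\delta_2)})$ by Lemma \ref{lem:high}. With MLA, $T_n$ and $G$ are of exact orders $e^{-\sigma\delta_1\bar L_1}$ and $e^{-\sigma(\delta_1+\delta_2)\bar L_2}$.
\end{IEEEproof}

In the same example, $(\bar L_1,\bar L_2)\approx(23.3,8.0)$ at $B=2.5$ dB, and $\bar L_1=\bar L_2=9$ at $B=10$ dB. For large $\tau$, the optimum under MLA is therefore $4$ at the smaller bias and $0$ at the larger one. The monotonicity in $B$ observed in \cite{wu14} thus holds in the limit $\tau\to0$, but not for every $\tau$.

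\subsection{Optimization in the Large Antenna Regime}
When $\delta_1=\delta_2=\delta$, define for $s>-1$
\begin{align}\label{eq:H}
F(s)\define1+\delta\int_0^1\frac{sx^{-\delta}}{1+sx}\dd x,\qquad H(s)\define a_1F(s)+a_2B^\delta F(s/B).
\end{align}
The function $H$ is strictly increasing, $H(0)>0$, and $H(s)\to-\infty$ as $s\downarrow-1$. Let $s_*\in(0,1)$ be the unique solution of $H(-s_*)=0$.

\begin{theorem}\label{thm:large}
i) Assume MLA and $\alpha_1=\alpha_2$. Put $\kappa_1\define\ln\big(1+\frac{s_*}{\beta(\bar L_1)}\big)$ and $\kappa_2\define\ln\big(1+\frac{s_*}{B\beta(\bar L_2)}\big)$. For each $\tau_0$ there is a constant $C$ such that, for all $\tau\le\tau_0$ and all $N_2\ge1$,
\begin{align}\label{eq:linear}
\frac{\kappa_2N_2-C}{\kappa_1}<M(\tau)\le1+\frac{\kappa_2N_2+C}{\kappa_1}.
\end{align}
ii) Assume random loads, with any $\alpha_1,\alpha_2$. Put $\gamma_j\define\sigma^{-1}\ln(1+3.5/\ell_j)$. For each fixed $\tau$, we have $M(\tau)=N_2^{\gamma_2/(1+\gamma_1)+o(1)}$ as $N_2\to\infty$.
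\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:large}.
\end{IEEEproof}

At a fixed threshold, the reserve is therefore generally far from $N_2$. Because (\ref{eq:linear}) is uniform in $\tau$, it also gives the range of validity of the two-value result.

\begin{corollary}\label{cor:range}
In the setting of Theorem \ref{thm:large} i), let $\chi\define\ln\frac{\bar L_1}{B\bar L_2}$ and $\tau=We^{-cN_2}$ with $c>0$. If $\chi\ne0$, then for all large $N_2$ the statement $M(\tau)\in\{N_2,N_2+1\}$ is true when $c>|\chi|$ and false when $c<|\chi|$.
\end{corollary}
\begin{IEEEproof}
Here $\kappa_1=cN_2+O(1)$ and $\kappa_2-\kappa_1\to\chi$. By (\ref{eq:linear}), the integer $M(\tau)-N_2$ lies between $\chi/c-o(1)$ and $\chi/c+1+o(1)$.
\end{IEEEproof}

\section{Rate Coverage Probability Optimization in the Exact Model}
We now drop the independence assumptions and the approximate laws of $K$ and $L$. By (\ref{eq:Rex}) and (\ref{eq:increments}), $\Delta\cR^{\ex}(U,\tau)\define\cR^{\ex}(U,\tau)-\cR^{\ex}(U-1,\tau)=G^{\ex}_U-T^{\ex}_U$, where
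\begin{align}
G^{\ex}_U&\define\E\left[K^{-1}g(\beta(L));\,\cU_O,K\ge U\right],\\
T^{\ex}_U&\define\E\left[p_{N_1-U}(\beta(L)X_1);\,\cU_1,K\ge U\right].
\end{align}

\subsection{Optimization When $\tau\to0$ or $\tau\to\infty$}
\begin{theorem}\label{thm:exact}
i) For all sufficiently small $\tau$, $\cR^{\ex}(\cdot,\tau)$ is unimodal and its maximizers lie in $\{(N_1-N_2-1)^+,(N_1-N_2)^+\}$. If $k\define N_1-N_2\ge1$, the unique maximizer is $k$ when
\begin{align}\label{eq:criterion}
\E\left[K^{-1}L^{N_2}(\Xn^{N_2}-X_C^{N_2});\,\cU_O,K\ge k\right]>\E\left[(LX_1)^{N_2};\,\cU_1,K\ge k\right],
\end{align}
and it is $k-1$ when the reverse strict inequality holds.

ii) For all sufficiently large $\tau$, $\cR^{\ex}(U,\tau)$ is strictly decreasing in $U$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:exact}.
\end{IEEEproof}

\subsection{Failure of Unimodality for General $\tau$}
By Theorem \ref{thm:exact}, $\cR^{\ex}$ is unimodal at both ends of the range of $\tau$. In between, it can have a valley instead of a peak.

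\begin{theorem}\label{thm:counter}
Let $N_1\ge3$ and $N_2\ge1$, and take $\alpha_1=\alpha_2=4$, $\lambda_1=\lambda_2=1$, $P_1=1$ and $B=16$. There exist $P_2<1/16$, $\lambda_u>1$ and $\tau>0$ such that
\begin{align}
\cR^{\ex}(1,\tau)<\cR^{\ex}(2,\tau)<\cdots<\cR^{\ex}(N_1-1,\tau)=\cR^{\ex}(0,\tau).
\end{align}
In particular, the set of maximizers is $\{0,N_1-1\}$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:counter}.
\end{IEEEproof}

The cause is the dependence between $K$ and $L$. When users are dense and $\tau$ is large, the covered macro-users lie mostly in very small cells. Such cells rarely contain a second active offloaded user, so nulls beyond the first cost very little. The parameters in the proof are extreme, and the theorem does not say that (\ref{eq:main}) is inaccurate for practical ones. It shows that the independence assumptions cannot be removed from Theorem \ref{thm:all}.

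\section{Conclusions}
We solved the IN design problem of \cite{wu14} for every rate threshold, with and without MLA. The optimal rule reserves $M(\tau)$ DoF for the macro-user, whatever the size of the macro array. We identified the critical bias factor that fixes this reserve at small thresholds, and we found how the reserve grows with the pico array. In the exact Poisson network, the small-threshold result holds without approximation, but unimodality fails in general. We have not determined the exact optimum at intermediate thresholds, nor the set of parameters for which the exact objective is unimodal.

\appendix
We use two standard tools \cite{last17}. The \emph{Mecke formula} states that $\E\sum_{s\in\Psi}f(s,\Psi\setminus\{s\})=\int\E f(s,\Psi)\Lambda(\dd s)$ for $f\ge0$ and a PPP $\Psi$ with intensity measure $\Lambda$. The \emph{inversion formula} states that $\E f(\Phi)=\lambda\E^0\int_Vf(\Phi-u)\dd u$ for a homogeneous PPP $\Phi$ of density $\lambda$. Under $\E^0$, a point is added at the origin, and $V$ is its Voronoi cell. Under $\E^0$, the radius $R\define\max_{u\in V}|u|$ has moments of all orders, because it is at most the largest of the distances to the nearest point in six $60^\circ$ sectors. By the inversion formula, the same holds for the radius of the cell that covers a given location.

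\subsection{Proof of Lemma \ref{lem:density}}\label{app:density}
A macro-BS with average power $s$ serves $u_0$ when $s\ge\max(S_1,BS_2)$, where $S_1$ and $S_2$ are computed from the other BSs. For $f\ge0$, the Mecke formula gives
\begin{align}
\E[f(X_1);\cU_1]=a_1\delta_1\E\int_{\max(S_1,BS_2)}^\infty f(I/s)s^{-\delta_1-1}\dd s=\int_0^\infty f(x)x^{\delta_1-1}w(x)\dd x,
\end{align}
where we substituted $x=I/s$. Clearly $w$ is nonincreasing, and it is positive because the marks are unbounded. Since $\E e^{-tI}=\exp\big(-\sum_ja_j\Gamma(1+\delta_j)\Gamma(1-\delta_j)t^{\delta_j}\big)$, we have
\begin{align}\label{eq:negmom}
\E[I^{-q}]=\frac1{\Gamma(q)}\int_0^\infty t^{q-1}\E[e^{-tI}]\dd t<\infty,\qquad q>0 .
\end{align}
Thus $w$ is bounded. Taking $f(x)=p_n(bx)$ gives (\ref{eq:pn}). Since $\xi_m$ increases stochastically with $m$, the last factor in (\ref{eq:pn}) is nonincreasing in $n$. This gives (\ref{eq:ratio}).

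\subsection{Proof of Lemma \ref{lem:small}}\label{app:small}
Let $S=\max(S_1,S_2)$. Both $X_1\mathbf 1_{\cU_1}$ and $\Xn\mathbf 1_{\cU_O}$ are at most $BI/S$. Given $S=s$, the variable $I/s$ is a unit exponential plus an independent Poisson sum, whose $k$th cumulant is $k!\sum_ja_j\delta_js^{-\delta_j}/(k-\delta_j)$. Its conditional moments are therefore polynomials in $s^{-\delta_1}$ and $s^{-\delta_2}$. Since $S^{-\delta_j}\le S_j^{-\delta_j}$, which is exponentially distributed, all moments are finite.

Both $p_n(y)$ and $1-Q_n(y)$ are at most $\min(1,y^n)$, and both are asymptotic to $y^n/n!$ as $y\to0$. If $\sigma L\le1$, then $\beta(L)\le2\sigma L$. If $\sigma L>1$, then $1\le(\sigma L)^n$. In either case,
\begin{align}
\sigma^{-n}\min\left(1,(\beta(L)X)^n\right)\le L^n(1+2X)^n,\qquad X\ge0 .
\end{align}
For $X=X_1\mathbf 1_{\cU_1}$, $X_C\mathbf 1_{\cU_O}$ and $\Xn\mathbf 1_{\cU_O}$, the right side is integrable by the Cauchy--Schwarz inequality. Since $\beta(L)/\sigma\to L$, dominated convergence gives both limits.

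\subsection{Proof of Lemma \ref{lem:high}}\label{app:high}
Apply the Mecke formula to the strongest point of each tier, and write the two powers as $r/v$ and $1/v$. With an independent unit exponential $h$, and after substituting $u=bv$,
\begin{align}
b^{\delta_1+\delta_2}\E[g(b);\cU_O]={}&a_1a_2\delta_1\delta_2\int_1^B\!\!\int_0^\infty r^{-\delta_1-1}u^{\delta_1+\delta_2-1}\notag\\
&\times\E\left[Q_{N_2}(uI)-Q_{N_2}(uI+bhr);\,S_1<\tfrac{br}u,\,S_2<\tfrac bu\right]\dd u\,\dd r .
\end{align}
The same formula without the subtracted term holds for $\E[Q_{N_2}(bX_C);\cU_O]$. In both formulas, the inner expectation increases to $\E[Q_{N_2}(uI)]$ as $b\to\infty$. With this limit inserted, the right side equals $c_G$, which is finite by (\ref{eq:negmom}). Monotone convergence completes the proof.

\subsection{Proof of Theorem \ref{thm:bias}}\label{app:bias}
By Lemma \ref{lem:small}, as $\tau\to0$ the ratio $G/T_n$ tends to $0$ for $1\le n<N_2$, to $\Xi(B)$ for $n=N_2$, and to $\infty$ for $n>N_2$. By Theorem \ref{thm:all}, it remains to prove the stated properties of $\Xi$.

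As $B$ increases, $\cA_2=\Pr(\rho<B)$ increases strictly, so $\ell_2$ increases and $\ell_1$ decreases. Under both load laws, $L_j$ increases stochastically with $\ell_j$. Hence the first factor in (\ref{eq:Xi}) increases strictly and the second is nondecreasing. The denominator $\E[X_1^{N_2};\rho\ge B]$ decreases to $0$. The remaining numerator is $\E[m(\rho)\,|\,1\le\rho<B]$, where
\begin{align}
m(r)\define\E\left[(X_C+h_1r)^{N_2}-X_C^{N_2}\,\big|\,\rho=r\right].
\end{align}
It suffices to show that $m$ is nondecreasing.

Given $\rho=r$, the density of $1/S_2$ at $v$ is proportional to
\begin{align}
v^{\delta_1+\delta_2-1}\exp\left(-a_1r^{-\delta_1}v^{\delta_1}-a_2v^{\delta_2}\right).
\end{align}
For $r'>r$, the ratio of the density for $r'$ to that for $r$ increases in $v$. So $1/S_2$ increases stochastically with $r$. Given $\rho=r$ and $1/S_2=v$, the variable $X_C$ is the marked sum of a PPP with intensity
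\begin{align}
a_1\delta_1v^{\delta_1}x^{-\delta_1-1}\mathbf 1\{x<r\}+a_2\delta_2v^{\delta_2}x^{-\delta_2-1}\mathbf 1\{x<1\},
\end{align}
which is nondecreasing in both $r$ and $v$. Hence $X_C$, given $\rho=r$, increases stochastically with $r$. Finally, $h_1$ is independent of $(X_C,\rho)$, and $(x+z)^{N_2}-x^{N_2}$ is nondecreasing in $x\ge0$ and $z\ge0$. Thus $m$ is nondecreasing.

\subsection{Proof of Theorem \ref{thm:large}}\label{app:large}
\subsubsection{Proof of i)}
Write $\beta_j=\beta(\bar L_j)$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants that do not depend on $n$, $N_2$ or $\tau\le\tau_0$. We show that $T_n\asymp e^{-\kappa_1n}$ and $G\asymp e^{-\kappa_2N_2}$. Then (\ref{eq:linear}) follows from the definition of $M$.

Let $I_j$ be the contribution of tier $j$ to $I$. The Laplace functional of the PPP gives $\E[e^{-tI_j};S_j<y]=\exp(-a_jy^{-\delta}F(ty))$. Integrating over the serving power by the Mecke formula, we obtain
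\begin{align}\label{eq:transforms}
\E[e^{-sX_1};\cU_1]=\frac{a_1}{H(s)},\qquad
\E[e^{-s\Xn};\cU_O]=\frac{a_2B^\delta}{H(Bs)}-\frac{a_2}{(a_1+a_2)F(s)} .
\end{align}
The last two terms correspond to the events $\rho<B$ and $\rho<1$.

By (\ref{eq:H}), $H(s)=H(0)+\int\frac s{s+t}\omega(\dd t)$ for a positive measure $\omega$ on $[1,\infty)$, so $H$ is a complete Bernstein function. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{schilling12}. As $H(0)>0$ and $H(\infty)=\infty$, this means that $1/H(s)=\int\nu(\dd t)/(s+t)$ for a positive measure $\nu$ on $(0,\infty)$. On $(-1,0]$, the function $1/H$ is real and analytic except for a simple pole at $-s_*$. By Stieltjes inversion, the restriction of $\nu$ to $(0,1)$ is a single atom at $s_*$, of mass $1/H'(-s_*)$.

The coefficient of $z^n$ in $1/H(b(1-z))$ is $\phi_n(b)\define\int b^n(t+b)^{-n-1}\nu(\dd t)$. Therefore
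\begin{align}\label{eq:phi}
\frac{\nu(\{s_*\})}{s_*+b}\left(1+\frac{s_*}b\right)^{-n}\le\phi_n(b)\le\frac1{H(0)}\left(1+\frac{s_*}b\right)^{-n}.
\end{align}
In the same way, the coefficients $\tilde\phi_n(b)$ of $1/F(b(1-z))$ lie in $[0,(1+s_0/b)^{-n}]$, where $-s_0$ is the zero of $F$. Since $H(-s_*)=0$ and $F(-s_*)<F(-s_*/B)$, we have $F(-s_*/B)>0$. Hence $s_*/B<s_0$.

Because $\sum_np_n(y)z^n=e^{-(1-z)y}$, (\ref{eq:transforms}) and (\ref{eq:phi}) give $T_n=a_1\phi_n(\beta_1)\asymp e^{-\kappa_1n}$. They also give
\begin{align}
q_n\define\E[p_n(\beta_2\Xn);\cU_O]=a_2B^\delta\phi_n(B\beta_2)-\frac{a_2}{a_1+a_2}\tilde\phi_n(\beta_2).
\end{align}
The first term is $\asymp e^{-\kappa_2n}$. The second is at most $e^{-\kappa_2n}$ times the $n$th power of $(\beta_2+s_*/B)/(\beta_2+s_0)$, and this fraction is bounded away from $1$ for $\tau\le\tau_0$. Thus $q_n\asymp e^{-\kappa_2n}$ for $n$ beyond a fixed $n_0$. For each of the finitely many smaller $n$, the definition of $q_n$ gives $q_n\asymp\beta_2^n\asymp e^{-\kappa_2n}$.

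Finally, $Q_N'=-p_{N-1}$. For a unit exponential $h$, integration by parts gives $Q_N(y)-\E Q_N(y+zh)=z\E p_{N-1}(y+zh)$. Applying this to $h_1$, we get
\begin{align}
\mu G=\beta_2\E[\rho\,p_{N_2-1}(\beta_2\Xn);\cU_O]\asymp\beta_2q_{N_2-1}\asymp e^{-\kappa_2N_2}.
\end{align}

\subsubsection{Proof of ii)}
As $l\to\infty$, $\Pr(L_j=l)=e^{-\gamma_j\sigma l+o(l)}$. Hence $\Pr(\beta(L_j)\ge y)=y^{-\gamma_j+o(1)}$. Let $\bar T_n\define\sum_{i\ge n}T_i=\Pr(\xi_n\le\beta(L_1)X_1,\cU_1)$. For each $\zeta\in(0,1)$,
\begin{align}
\bar T_n&\le\Pr(\xi_n\le n/2)+\Pr(X_1>n^\zeta,\cU_1)+\Pr(\beta(L_1)\ge n^{1-\zeta}/2),\label{eq:upper}\\
\bar T_n&\ge\Pr(\xi_n\le2n)\Pr(X_1\ge1,\cU_1)\Pr(\beta(L_1)\ge2n).
\end{align}
The first two terms in (\ref{eq:upper}) decay faster than any power of $n$, by the Chernoff bound and Lemma \ref{lem:small}. So $\bar T_n=n^{-\gamma_1+o(1)}$. With $n'=\lceil n^{1+\zeta}\rceil$, the monotonicity of $T_n$ gives $(\bar T_n-\bar T_{n'})/n'\le T_n\le2\bar T_{\lfloor n/2\rfloor}/n$. Hence $T_n=n^{-1-\gamma_1+o(1)}$.

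Next, $\mu G=\Pr(\beta(L_2)X_C<\xi_{N_2}\le\beta(L_2)\Xn,\cU_O)$. The argument in (\ref{eq:upper}) gives $G\le N_2^{-\gamma_2+o(1)}$. For the reverse bound, fix $x_0$ with $\Pr(X_C\le x_0,\cU_O)>0$. Let $l$ be the largest integer with $\beta(l)\le N_2/(2x_0)$. For large $N_2$, we have $\beta(l)\ge e^{-\sigma}N_2/(4x_0)$. The event defining $\mu G$ then contains
\begin{align}
\cU_O\cap\{L_2=l,\ X_C\le x_0,\ h_1\ge8e^\sigma x_0,\ N_2/2<\xi_{N_2}\le2N_2\},
\end{align}
whose probability is $N_2^{-\gamma_2+o(1)}$. Thus $G=N_2^{-\gamma_2+o(1)}$ and $M\to\infty$. The claim follows from $T_M<G\le T_{M-1}$.

\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}
We first construct a configuration with $U$ active offloaded users. Let $\psi(d)=(P_2d^{\alpha_1}/P_1)^{1/\alpha_2}$. A user at distance $d$ from its nearest macro-BS is offloaded exactly when its distance to the nearest pico-BS lies in $[\psi(d),B^{1/\alpha_2}\psi(d))$.

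Put a macro-BS at the origin and fix $y\ne0$. Choose $r\ne|y|$ in the interior of this interval for $d=|y|$. Put $U$ pico-BSs on the circle of radius $r$ about $y$. Put $U$ users near $y$, the $i$th displaced slightly towards the $i$th pico-BS. Add four macro-BSs at $(\pm d_0,0)$ and $(0,\pm d_0)$ with $d_0$ large, and allow no other BS or user in $D(0,2d_0)$. The $U$ users are then offloaded from the central macro-BS to $U$ different pico-BSs, and the Voronoi cell of that macro-BS in $\Phi_1$ lies in $D(0,2d_0)$.

These properties persist under small displacements of all the points, so they hold on an event of positive probability. Let $n_i<\infty$ be the number of users whose nearest pico-BS is the $i$th one. All $U$ users are scheduled with conditional probability at least $\prod_in_i^{-1}$. Translating the configuration so that its first user is $u_0$ shows that $\Pr(\cU_O,K\ge U)>0$.

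Alternatively, add $u_0$ at the origin. For some $r_0>0$, it is a macro-user with $L=1$ whenever the central macro-BS is at a point $x$ with $|x|<r_0$. Let $Z$ be $\prod_in_i^{-1}$ times the indicator that all the other points are as described. Then $Z$ does not depend on $x$, and $\E Z>0$. The Mecke formula for the central macro-BS gives
\begin{align}\label{eq:Tlow}
T^{\ex}_U\ge\lambda_1\int_{|x|<r_0}\E\left[Z\,p_{N_1-U}\left(\beta(1)|x|^{\alpha_1}I/P_1\right)\right]\dd x>0 .
\end{align}
In particular, $\Pr(\cU_1,K\ge U)>0$.

\subsubsection{Proof of i)}
All users of the BS serving $u_0$ lie in the Voronoi cell of $\Phi_1$ or of $\Phi_2$ that covers the origin. The areas of these cells have moments of all orders, and hence so does $L$. Apply Lemma \ref{lem:small} with the weights $\mathbf 1\{K\ge U\}$ and $\mathbf 1\{K\ge U\}/K$. Then $\sigma^{-(N_1-U)}T^{\ex}_U$ and $\sigma^{-N_2}G^{\ex}_U$ have finite limits, which are positive by the construction above. For small $\tau$, it follows that $\Delta\cR^{\ex}(U,\tau)$ is positive for $U<N_1-N_2$ and negative for $U>N_1-N_2$. For $U=N_1-N_2$, the two limits are the two sides of (\ref{eq:criterion}) divided by $N_2!$.

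\subsubsection{Proof of ii)}
Substituting $x=\beta(1)^{-1/\alpha_1}x'$ in (\ref{eq:Tlow}) shows that $T^{\ex}_U\ge c\beta(1)^{-\delta_1}$ for some $c>0$, whenever $\beta(1)\ge1$. Since $L\ge1$, Lemma \ref{lem:high} gives
\begin{align}\label{eq:Gup}
G^{\ex}_U\le\E[Q_{N_2}(\beta(1)X_C);\cU_O]\le c_G\beta(1)^{-\delta_1-\delta_2}.
\end{align}
Hence $G^{\ex}_U<T^{\ex}_U$ for large $\tau$.

\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}
Write $P_2=\epsilon^2$, $\lambda_u=1/\eta$ and $\beta(1)=\theta^{-2}$. A user at distance $d$ from its nearest macro-BS is a pico-user when its nearest pico-BS is closer than $2\sqrt\epsilon\,d$. It is offloaded when, in addition, that distance is at least $\sqrt\epsilon\,d$. Below, $c$ and $C$ are positive constants that depend only on $N_1$ and $N_2$. We prove that, for small $\eta$ and $\theta$, for $\epsilon\le\eta$, and for $1\le U\le N_1-1$,
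\begin{align}
G^{\ex}_1&\le C\epsilon\theta^2,\label{eq:a}\\
G^{\ex}_U&\ge c\epsilon^U\theta^2\eta^{1-U},\label{eq:b}\\
T^{\ex}_1&\ge c\epsilon\theta\eta^5,\label{eq:c}\\
T^{\ex}_U&\le C\epsilon^U(\theta\eta^5+\theta^2\eta^3+\theta^3)+o(\epsilon^U),\label{eq:d}\\
G^{\ex}_U&=O(\epsilon^U).\label{eq:e}
\end{align}
The terms $o(\cdot)$ and $O(\cdot)$ refer to $\epsilon\to0$ at fixed $\eta$, and are uniform in $\theta$. The bound (\ref{eq:a}) follows from (\ref{eq:Gup}), since $a_2=\pi\epsilon$ and $\E[I^{-1}]$ is bounded by its value without pico-BSs.

\subsubsection{Proof of (\ref{eq:b}) and (\ref{eq:c})}
For $r\le1$, let $\mathcal E(r)$ be the event that $D(0,4r)$ contains exactly four macro-BSs, placed as follows. One is at a point $x$ with $r\sqrt\theta\le|x|\le2r\sqrt\theta$. One lies within $r/100$ of each vertex of a fixed equilateral triangle inscribed in the circle of radius $r$ about the origin. Then $\Pr(\mathcal E(r))\ge c\theta r^8$. For small $\theta$, the Voronoi cell of $x$ contains $D(0,r/3)$ and lies in $D(0,2r)$. For small $\epsilon$, no pico-BS outside $D(0,4)$ serves a point of this cell. The region served by a pico-BS at $z$ lies in
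\begin{align}\label{eq:apollonius}
\{u:|u-z|<2\sqrt\epsilon\,|u-x|\}\subset D(z,3\sqrt\epsilon\,|z-x|).
\end{align}

For (\ref{eq:b}), work on $\mathcal E(1)$. Require that $D(0,4)$ contains exactly $U$ pico-BSs $z_0,\ldots,z_{U-1}$. Here $\sqrt\epsilon|x|\le|z_0|<2\sqrt\epsilon|x|$, and the others lie one each in $U-1$ fixed disjoint closed discs inside $\{1/5\le|z|\le1/4\}$. This has conditional probability at least $c\epsilon\theta$. For small $\epsilon$, the $U$ sets on the left of (\ref{eq:apollonius}) are disjoint and lie in $D(0,1/3)$, so they are exactly the regions served. Each has area at most $C\epsilon$. For $i\ge1$, the offloaded part of the region of $z_i$ has area at least $c\epsilon$.

With conditional probability at least $c(\epsilon/\eta)^{U-1}$, the only user of $z_0$ is $u_0$, and each other $z_i$ has exactly one user, which is offloaded. Then $u_0$ is offloaded, $L=1$ and $K=U$. Moreover, $\beta(1)X_C\le16\theta^{-2}|x|^4J\le256J$, and the conditional mean of $J$ is at most $C$. By Markov's inequality, with conditional probability at least $c$ we have both $\beta(1)X_C\le C$ and $h_1\ge1$. In that case $g(\beta(1))\ge\min_{0\le y\le C}(Q_{N_2}(y)-Q_{N_2}(y+1))\ge c$. Multiplying the probabilities gives (\ref{eq:b}).

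For (\ref{eq:c}), work on $\mathcal E(r)$ with $r=\sqrt\eta$, which has probability at least $c\theta\eta^4$. Require that $D(0,2r)$ contains exactly one user $y$ besides $u_0$, with $r/4\le|y|<r/3$. This has probability at least $c$. Require also that $D(0,4)$ contains exactly one pico-BS $z$, with $\sqrt\epsilon|y-x|\le|z-y|<2\sqrt\epsilon|y-x|$. This has conditional probability at least $c\epsilon\eta$. Then $y$ is offloaded and, by (\ref{eq:apollonius}), is the only user of $z$. So $u_0$ is a macro-user with $L=K=1$.

If the marks of the three other nearby macro-BSs lie in $[1,2]$, their interference lies between $cr^{-4}$ and $Cr^{-4}$. The remaining interference has conditional mean at most $Cr^{-4}$. Since $r^4\le\beta(1)|x|^4\le16r^4$, we have $c\le\beta(1)X_1\le C$ with conditional probability at least $c$. This gives (\ref{eq:c}).

\subsubsection{An estimate for small cells}
Under $\E^0$ for $\Phi_1$, let $r_1<r_2<r_3$ be the distances from the origin to the three nearest other points $x_1,x_2,x_3$. We claim that, for each $m\ge0$,
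\begin{align}\label{eq:smallcell}
|V|\ge r_2R/4,\qquad \E^0\left[R^me^{-|V|/(4\eta)}\right]\le C_m\eta^3 .
\end{align}
The cell $V$ contains the half of $D(0,r_2/2)$ that faces away from $x_1$. Its width in every direction is therefore at least $r_2/2$. It is convex and contains a segment of length $R$, which gives the first inequality.

There is a unit vector $e$ with $e\cdot x_1\le0$ and $e\cdot x_2\le0$. Then $(r_3/2)e\in V$, so $R\ge r_3/2$ and $|V|\ge r_2r_3/8$. The pair $(t_2,t_3)=(\pi r_2^2,\pi r_3^2)$ has density $t_2e^{-t_3}$ on $0<t_2<t_3$. Hence $\Pr(t_2t_3\le v^2)\le\int_0^vt_2(v^2/t_2)\dd t_2=v^3$, and so $\Pr(|V|\le v)\le Cv^3$. This bounds the part of the expectation where $R\le1$. Where $R>1$, we have $|V|\ge r_2/4$. Since $\Pr(r_2\le v)\le Cv^4$, H\"older's inequality bounds that part by $(\E^0R^{4m})^{1/4}(\E^0e^{-r_2/(12\eta)})^{3/4}\le C_m\eta^3$.

\subsubsection{Proof of (\ref{eq:d}) and (\ref{eq:e})}
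Consider the Voronoi cell of $\Phi_1$ that covers $u_0$. Let $R$ be its radius about its macro-BS, and let $N$ be the number of other users in it. Draw a disc of radius $2\sqrt\epsilon R$ about each of these $N$ users. Given $\Phi_1$, its marks and $\Phi_u$, the number of pico-BSs in the union of the discs is Poisson with mean at most $\Lambda\define4\pi\epsilon NR^2$.

Distinct active offloaded users have distinct serving BSs. So, on $\cU_1\cap\{K\ge U\}$, we have $N\ge U$, and the union contains at least $U$ pico-BSs. If it contains exactly $U$ and the discs are disjoint, then $L\ge N+1-U$. Let $X'\le X_1$ be the contribution to $X_1$ of the macro-BS nearest to the serving one. Since $p_{N_1-U}(y)\le Ce^{-y/2}$,
\begin{align}\label{eq:Tup}
T^{\ex}_U\le C\E\left[\Lambda^Ue^{-\beta(N+1-U)X'/2};N\ge U\right]+\E\left[\Lambda^U;\text{two discs meet}\right]+\E\left[\Lambda^{U+1}\right].
\end{align}
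The last two terms do not depend on $\theta$, and they are $o(\epsilon^U)$ by dominated convergence. The same count, with one more disc about $u_0$, gives $\Pr(K\ge U)=O(\epsilon^U)$. This proves (\ref{eq:e}).

Apply the inversion formula to the first term of (\ref{eq:Tup}). For a user at $u\in V$, we have $X'\ge h|u|^4/(|u|+r_1)^4$, where $h$ is a unit exponential. Splitting the integral at $|u|=r_1$ gives
\begin{align}
\int_V\E_h\left[e^{-bX'/2}\right]\dd u\le\int_{\mathbb R^2}\frac{\dd u}{1+b|u|^4/(32r_1^4)}+\frac{32|V|}b\le C\left(\frac{r_1^2}{\sqrt b}+\frac{|V|}b\right).
\end{align}
Given $V$, the variable $N$ is Poisson with mean $|V|/\eta$. Also $\beta(l)\ge\beta(1)^l=\theta^{-2l}$. So the first term of (\ref{eq:Tup}) is at most
\begin{align}
C\epsilon^U\sum_{l\ge1}(l+U)^U\,\E^0\left[R^{2U}p_{l+U-1}(|V|/\eta)\left(r_1^2\theta^l+|V|\theta^{2l}\right)\right].
\end{align}
Note that $r_1\le2R$ and $|V|\le\pi R^2$. The terms of the sum with $l\ge3$ add up to at most $C\theta^3$. For $l\le2$, use $p_{l+U-1}(y)\le Ce^{-y/2}$. By (\ref{eq:smallcell}), the terms containing $\theta^2$ or $\theta^4$ are then at most $C\theta^2\eta^3$. Since $r_1R\le4|V|$, the one remaining term is at most
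\begin{align}
C\theta\,\E^0\left[R^{2U-2}|V|^2e^{-|V|/(2\eta)}\right]\le C\theta\eta^2\,\E^0\left[R^{2U-2}e^{-|V|/(4\eta)}\right]\le C\theta\eta^5 .
\end{align}
This proves (\ref{eq:d}).

\subsubsection{Choice of the parameters}
Fix $c\le C$ for which (\ref{eq:a})--(\ref{eq:d}) hold. Put $A=2C/c$, $\theta_-=\eta^5/A$ and $\theta_+=A\eta^5$. For $\theta\in[\theta_-,\theta_+]$ and $U\ge2$, (\ref{eq:b}) and (\ref{eq:d}) give
\begin{align}
\Delta\cR^{\ex}(U,\tau)\ge\epsilon^U\theta^2\left(c/\eta-C(A+\eta^3+\theta)\right)-o(\epsilon^U).
\end{align}
At $\theta=\theta_+$, they give $\Delta\cR^{\ex}(1,\tau)\ge\epsilon\theta^2(c/2-C\eta^3-C\theta)-o(\epsilon)$. Fix $\eta$ so small that both brackets are positive throughout the interval. At $\theta=\theta_-$, (\ref{eq:a}) and (\ref{eq:c}) give $\Delta\cR^{\ex}(1,\tau)\le-C\epsilon\theta^2$, while by (\ref{eq:e}) the other increments add up to at most $O(\epsilon^2)$.

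Now fix $\epsilon$ small enough. Then $\Delta\cR^{\ex}(U,\tau)>0$ for all $U\ge2$ and all $\theta\in[\theta_-,\theta_+]$. The difference $\cR^{\ex}(N_1-1,\tau)-\cR^{\ex}(0,\tau)$ is negative at $\theta_-$ and positive at $\theta_+$. It is continuous in $\theta$, by dominated convergence in (\ref{eq:Rex}), so it vanishes somewhere in between. This completes the proof.

\end{document}
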